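# Willems' conjecture holds for almost all primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Willems conjectured that the squares of the irreducible $p$-Brauer character degrees of a finite group $G$ sum to at least $|G|_{p'}$. This was known for all groups only when $p=2$. We prove it for all sufficiently large primes and determine when equality holds. For the remaining primes we reduce it to finitely many alternating groups. We also disprove the block version of the conjecture, due to Holm and Willems, for $p=2$ and $p=3$.

## 1. Introduction

The ordinary character degrees of a finite group satisfy $\sum\chi(1)^2=|G|$. No such formula is known for Brauer characters. Answering a question of Navarro, Sambale [Sa] showed that the whole $p$-Brauer character table determines $|G|_{p'}$. The basic open problem about the degrees alone concerns the number
$$s(G)=\sum_{\varphi\in\operatorname{IBr}(G)}\varphi(1)^2=\dim kG/J(kG),\qquad k=\overline{\mathbb F}_p .$$

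**Conjecture** (Willems [Wi], 2005). *For every finite group $G$ and every prime $p$, we have $s(G)\ge|G|_{p'}$.*

For $\alpha\in H^2(G,k^\times)$, let $s(G,\alpha)$ be the sum of the squared dimensions of the simple modules of the twisted group algebra $k_\alpha G$.

### Previous results

Willems proved the conjecture for $p$-solvable groups and for groups of Lie type in characteristic $p$. Tong-Viet [TV] reduced it to an inequality for quasi-simple groups, which in our notation reads
$$s(S,\alpha)\ge|S|_{p'}\qquad\text{for all }\alpha\in H^2(S,k^\times),\tag{1}$$
where $S$ is non-abelian simple. Inequality (1) is known in the following cases.

- **(K1)** $S$ is sporadic or the Tits group [TV, Prop. 2.1].
- **(K2)** $S$ has cyclic Sylow $p$-subgroups [Ma, Lemma 2.2].
- **(K3)** $S$ is of Lie type in characteristic different from $p$ [Ma, Thm. 4.3].
- **(K4)** $p=2$ [Ma].

In particular, Malle proved the conjecture for $p=2$. For odd $p$ he left two cases open. The first consists of several families in defining characteristic, including spin groups over prime fields. The second, and the main obstacle, consists of the alternating groups and their double covers. To my knowledge, the conjecture has not been proved for any odd prime.

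### New results

**Theorem A.** *There is an absolute constant $p_0$ such that, for every prime $p>p_0$ and every finite group $G$,*
$$\sum_{\varphi\in\operatorname{IBr}(G)}\varphi(1)^2\ \ge\ |G|_{p'} .$$
*Equality holds if and only if $G$ has a normal Sylow $p$-subgroup.*

This follows from a result that is uniform in all odd primes.

**Theorem B.** *There is an absolute constant $n_0$ with the following property. Let $S$ be simple and let $p$ be an odd prime dividing $|S|$. Suppose that either*

1. *$S$ is of Lie type in characteristic $p$, or*
2. *$S=A_n$ with $n>n_0$.*

*Then $s(S,\alpha)>|S|_{p'}$ for all $\alpha$.*

**Corollary C.** *Inequality (1) holds for all pairs $(S,p)$, except possibly for the finitely many pairs $(A_n,p)$ with $p$ odd and $2p\le n\le n_0$. Consequently:*

1. *For every odd prime $p$, Willems' conjecture holds for all groups with no section $A_{2p}$.*
2. *There is an absolute constant $c$ such that $s(G)\ge |G|/|G|_p^{\,c}$ for all finite groups $G$ and all primes $p$.*

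For a finite-dimensional $k$-algebra $B$, put $\tau(B)=\dim B/\dim(B/J(B))$. Holm and Willems [HW] conjectured that a block $B$ with defect group $D$ and $l(B)$ simple modules satisfies
$$\tau(B)\le l(B)\,|D|.$$
See [LZ] for recent work on this local conjecture.

**Theorem D.** *The Holm–Willems conjecture is false for $p=2$ and $p=3$. For these primes and any constant $C$, there is a $p$-block with $\tau(B)>l(B)^C|D|$.*

I do not prove Willems' conjecture in full, since the finitely many pairs in Corollary C remain. The constants $n_0$ and $p_0$ are effective, but I have not computed them. Theorem A and Corollary C use the classification of finite simple groups.

The main new ingredient is Proposition 2. It constructs characters of defect zero and very large degree, for symmetric groups and their double covers at once. The critical range is $p\asymp\sqrt n$, where $(n!)_p$ is only $\exp(O(\sqrt n\log n))$. We handle it by arranging the runners of the $p$-abacus according to the golden rotation.

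## 2. Reduction to simple groups

We need a slight variant of Tong-Viet's reduction. Let $N\trianglelefteq G$, and let $U$ be a simple $k_\alpha N$-module with inertia group $G_U$. By Clifford theory, the simple $k_\alpha G$-modules over $U$ correspond to the simple modules $W$ of some twisted group algebra $k_{\beta_U}(G_U/N)$. Their dimensions are $|G:G_U|\dim U\dim W$. Summing over all $U$ gives
$$s(G,\alpha)=\sum_U|G:G_U|\,(\dim U)^2\,s(G_U/N,\beta_U).\tag{2}$$

**Lemma 1.** *Let $c\ge1$ and $F(n)=n/n_p^{\,c}$. Suppose that $s(S,\beta)\ge F(|S|)$ for all $\beta$ and all non-abelian simple sections $S$ of $G$ of order divisible by $p$. Then $s(G,\alpha)\ge F(|G|)$ for all $\alpha$.*

*Proof.* The claim is clear for $p$-groups and follows from Maschke's theorem for $p'$-groups. So we may assume that $G$ has a normal subgroup $1<N<G$. The function $F$ is completely multiplicative, and $F(n)\le n$. By (2) and induction,
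$$s(G,\alpha)\ge F(|G:N|)\,s(N,\alpha)\ge F(|G|).\qquad\blacksquare$$

## 3. Defining characteristic: proof of Theorem B(1)

Write $S=G/Z$, where $G$ is the finite group of simply connected type and $Z=Z(G)$. The $p'$-part of the Schur multiplier of $S$ is $Z$ (see [MT, §24], also for the order formulas). So we must bound the sum of the squared dimensions of the simple $kG$-modules over each character $\theta:Z\to k^\times$.

The Steinberg module $\mathrm{St}$ is simple and trivial on $Z$, and $(\dim \mathrm{St})^2\ge|S|_{p'}$ by [Wi]. Together with the trivial module, it settles the case $\theta=1$.

Now let $\theta\ne1$. Suppose that $G$ is defined over $\mathbb F_q$ and that its root system has rank $r$ and $N$ positive roots. Then $\dim\mathrm{St}=q^N$, and the order formulas give
$$|S|_{p'}<q^{N+r}/|Z|.$$
For the twisted types, use $(q^i-1)(q^j+1)<q^{i+j}$ for $i\le j$.

Every non-zero coset of the root lattice in the weight lattice contains a minuscule weight. Hence there is a minuscule module $V$ on which $Z$ acts through $\theta$. Its dimension $d$ is at most $2^r$, by the list of minuscule weights.

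Let $L$ be a simple quotient of $\mathrm{St}\otimes V$. Then $L$ lies over $\theta$, and $\operatorname{Hom}_G(\mathrm{St},L\otimes V^*)\ne0$. Since $\mathrm{St}$ is simple, $\dim L\ge q^N/d$. It therefore suffices to show that
$$d^2\le|Z|\,q^{N-r}.$$

We have $q\ge3$. Outside the root systems $A_1,A_2,A_3,B_2$ we have $N\ge5r/2$, so $d^2\le4^r<3^{3r/2}\le q^{N-r}$. For $A_2$, $A_3$ and $B_2$, the required inequalities follow from $3^2\le3q$, $6^2\le2q^3$ and $4^2\le2q^2$ respectively.

Finally let $G=\mathrm{SL}_2(q)$ with $q=p^a>3$. Steinberg's tensor product theorem gives $a$ faithful simple modules of dimension $q(1-1/p)$. Then $aq^2(1-1/p)^2>q^2/2>|S|_{p'}$. $\blacksquare$

## 4. Cores of large degree

Throughout this section $p$ is an odd prime.

### 4.1. Partitions

We recall some standard facts; see [Ol]. The character of the symmetric group labelled by a partition $\mu$ has degree $f(\mu)=|\mu|!/H(\mu)$, where $H(\mu)$ is the product of the hook lengths. Put $X(\mu)=\{\mu_i-i:i\ge1\}$. The hook lengths are the differences $x-y>0$ with $x\in X(\mu)$ and $y\in\mathbb Z\setminus X(\mu)$.

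We regard a strict partition $\lambda=(\lambda_1>\dots>\lambda_\ell)$ of $n$ as a set of positive integers. Put
$$\bar H(\lambda)=\prod_i\lambda_i!\prod_{i<j}\frac{\lambda_i+\lambda_j}{\lambda_i-\lambda_j}.$$
By Schur's formula, $\lambda$ labels one or two spin characters of a double cover of $S_n$, whose squared degrees sum to
$$w(\lambda)=2^{n-\ell}\,n!^2/\bar H(\lambda)^2 .$$

The *double* of $\lambda$ is the partition $\lambda^*$ of $2n$ with Frobenius symbol $(\lambda_1,\dots,\lambda_\ell\mid\lambda_1-1,\dots,\lambda_\ell-1)$. Thus
$$X(\lambda^*)=\lambda\cup\{-x:x\ge1,\ x\notin\lambda\}.$$
The hook formula in Frobenius coordinates gives $H(\lambda^*)=2^\ell\bar H(\lambda)^2$. Therefore
$$w(\lambda)=2^n\binom{2n}{n}^{-1}f(\lambda^*)\ge2^{-n}f(\lambda^*).\tag{3}$$

The strict partition $\lambda$ is a *$p$-bar core* if

- $x\in\lambda$ and $x>p$ imply $x-p\in\lambda$, and
- $p\nmid x+y$ for all $x,y\in\lambda$, including $x=y$.

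In that case $X(\lambda^*)$ is closed under subtracting $p$, so $p\nmid H(\lambda^*)$ and $p\nmid\bar H(\lambda)$. The characters labelled by $\lambda^*$ and by $\lambda$ then have defect zero, so they remain irreducible modulo $p$.

**Proposition 2.** *There is an absolute constant $m_0$ such that, for every $m\ge m_0$ and every odd prime $p\le20\sqrt m$, there is a $p$-bar core $\lambda$ with $|\lambda|\le m$ and*
$$f(\lambda^*)^2\ge(2m)!\,e^{-1.8\Lambda},\qquad\text{where }\Lambda=\frac{m\log p}{p-1}.$$

The proof occupies the rest of this section. Implied constants are absolute unless they carry a subscript.

### 4.2. The hook integral

Let $g$ be a bounded, compactly supported real function with $\int g=0$, and put $\gamma(x)=\int_{-\infty}^xg$. The logarithmic energy of $g$ has the classical expressions
$$\mathcal E(g)=-\iint g(x)g(y)\log|x-y|\,dx\,dy=\int\frac{|\hat g(\xi)|^2}{2|\xi|}\,d\xi ,$$
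where $\hat g(\xi)=\int g(x)e^{-2\pi ix\xi}dx$. In particular, $\sqrt{\mathcal E}$ satisfies the triangle inequality. Plancherel's theorem and the Cauchy–Schwarz inequality give
$$\mathcal E(g)\le\pi\|g\|_2\|\gamma\|_2,\tag{4}$$
$$\mathcal E(g)=\int_0^\infty\frac{Q(L)}{L^2}\,dL,\qquad\text{where } Q(L)=\int_{\mathbb R}\Big(\int_x^{x+L}g\Big)^2dx.\tag{5}$$

For $t\ge1$, let $Y=2t\cos\vartheta$, with $\vartheta$ uniformly distributed on $[0,\pi]$. Put $\rho(x)=\mathbb P(Y>x)$. Thus
$$\rho(x)=\tfrac1\pi\arccos(x/2t)\qquad(|x|\le2t),$$
with $\rho=1$ to the left of this interval and $\rho=0$ to the right.

For a partition $\mu$, let $\eta_\mu(x)=1$ if $\lfloor x\rfloor\in X(\mu)$, and $\eta_\mu(x)=0$ otherwise. Both $\eta_\mu-1_{x<0}$ and $\rho-1_{x<0}$ have integral zero.

The next lemma is a form of the hook integral formula of Logan–Shepp [LS] and Vershik–Kerov [VK].

**Lemma 3.** *If $g=\eta_\mu-\rho$ vanishes outside $[-2t-1,2t+1]$, then*
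$$f(\mu)^2\ge|\mu|!\,\exp\big(-\mathcal E(g)-O(t)\big).$$

*Proof.* Define
$$I(u)=\iint_{y<x}u(x)\big(1-u(y)\big)\log\frac{x-y}{t}\,dx\,dy.$$
A hook of length $h$ contributes
$$\int_0^1\!\!\int_0^1\log\frac{h+a-b}t\,da\,db=\log\frac ht+O(h^{-2})$$
to $I(\eta_\mu)$. There are $O(t)$ hooks of each length, so
$$\log H(\mu)=|\mu|\log t+I(\eta_\mu)+O(t).$$

Put $\Phi(z)=\frac{z^2}2\big(\log\frac{|z|}t-\frac32\big)$, so that $\Phi''(z)=\log(|z|/t)$. Put $\Psi(x)=\mathbb E\,\Phi(x-Y)$. Expanding $I(\rho+g)$, and using $\rho(x)=\mathbb P(Y>x)$ and $\int g=0$, we obtain
$$I(\eta_\mu)=\tfrac12\,\mathbb E\,\Psi(Y)+\int g\,\Psi'+\tfrac12\,\mathcal E(g).$$

By Jensen's formula, $\Psi''(x)=\mathbb E\log|x/t-2\cos\vartheta|$ is $0$ for $|x|\le2t$ and is $\operatorname{arcosh}(|x|/2t)$ otherwise. Since $\Psi$ is even, it is constant on $[-2t,2t]$, and $\int g\,\Psi'=O(1)$.

We have $\mathbb E\,Y^2=2t^2$. The Fourier series $\log|2\cos\vartheta|=\cos2\vartheta-\frac12\cos4\vartheta+\cdots$ gives $\mathbb E\big(Y^2\log(|Y|/t)\big)=t^2$. Hence the constant value of $\Psi$ is $\Psi(0)=-t^2$. Altogether,
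$$H(\mu)^2=t^{2|\mu|}e^{-t^2}\exp\big(\mathcal E(g)+O(t)\big).$$
The lemma follows because $t^{2|\mu|}e^{-t^2}\le|\mu|!$. $\blacksquare$

### 4.3. The construction

Let $\omega$ be either $1/p$ or $(\sqrt5-1)/2$. For integers $j$ with $|j|<p/2$, let $U_j\in(0,1)$ be the fractional part of $\frac12+j\omega$. Extend $U$ to $\mathbb Z$ with period $p$. Then $U_{-x}=1-U_x$ for all $x$.

List the positive integers $x$ with $U_x<\frac12$ in increasing order of
$$t_x=\frac{x}{2\cos\pi U_x},$$
breaking ties arbitrarily. Let $\nu$ be the shortest initial segment of this list whose sum exceeds $m$. Let $t$ be the value of $t_x$ at its last element, and define $\rho$ using this $t$.

The set $\nu$ is a $p$-bar core. Indeed, $t_{x-p}<t_x$ for $x>p$, and $p\mid x+y$ implies $U_x+U_y=1$. All parts of $\nu$ are at most $2t$, so
$$m<|\nu|\le m+2t\qquad\text{and}\qquad m<t(2t+1).\tag{6}$$
For every integer $x$ we have
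$$U_x<\rho(x)\ \Longrightarrow\ x\in X(\nu^*)\ \Longrightarrow\ U_x\le\rho(x).\tag{7}$$
For $x>0$ this follows from the definition of $\nu$. For $x<0$ it follows by symmetry, and for $x=0$ it is trivial.

Call a part $x$ of $\nu$ *removable* if $x+p\notin\nu$. The last element in the list is removable. We will obtain $\lambda$ by deleting at most three removable parts from $\nu$, in such a way that $\delta=m-|\lambda|\ge0$. Then $\lambda$ is a $p$-bar core, and Lemma 3 applies to $g=\eta_{\lambda^*}-\rho$.

Since $(2|\lambda|)!\ge(2m)!\,(2m)^{-2\delta}$, Proposition 2 follows once we show
$$\mathcal E(g)+O(t)+2\delta\log(2m)\le1.8\Lambda,\tag{8}$$
where $O(t)$ is the error term of Lemma 3. In §4.4 we prove (8) for each fixed $p$ and all large $m$. In §4.5 we prove it for all $p\ge p_1$ and $m\ge m_1$ with $p\le20\sqrt m$, where $p_1$ and $m_1$ are absolute. Together these give the proposition.

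### 4.4. A fixed prime

Take $\omega=1/p$, so that the values of $U$ are $(i+\frac12)/p$ for $0\le i<p$. Delete the last element of $\nu$, so that $0\le\delta\le2t$.

Put $y_j=2t\cos\pi U_j$. The parts of $\nu$ in the residue class $j$ are the positive integers of that class up to $y_j$, with the possible exception of $y_j$ itself. Hence
$$|\nu|=\sum_{j\bmod p,\ y_j>0}\frac{y_j^2}{2p}+O_p(t)=\frac{t^2}2+O_p(t).$$
By (6), $t^2\sim2m$ as $m\to\infty$.

Let $\rho_p(x)=\frac1p\#\{j\bmod p:y_j>x\}$. Write $g=g_0+g_1$, where
$$g_0=\rho_p-\rho,\qquad g_1=\eta_{\lambda^*}-\rho_p.$$

The function $g_0$ is odd almost everywhere, is supported in $[-2t,2t]$, and satisfies $|g_0|\le1/(2p)$. By Wirtinger's inequality, its primitive has $L^2$-norm at most $(4t/\pi)\|g_0\|_2$. So (4) gives
$$\mathcal E(g_0)\le4t\|g_0\|_2^2\le4t^2/p^2.$$

Between consecutive points $y_j$, the function $\eta_{\lambda^*}$ agrees with a $p$-periodic function of mean $\rho_p$, apart from $O_p(1)$ unit intervals. Hence the primitive of $g_1$ is $O_p(1)$, and (4) gives $\mathcal E(g_1)=O_p(t)$.

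By the triangle inequality for $\sqrt{\mathcal E}$, the left side of (8) is at most $(8/p^2+o(1))m$. Since $8(p-1)/p^2\le16/9<1.8\log p$, inequality (8) holds for all large $m$.

### 4.5. Large primes

Take $\omega=(\sqrt5-1)/2$. A *run* is a set of consecutive integers contained in a single period $\{ap+j:|j|<p/2\}$.

**Step 1: equidistribution.** If $b$ is a Fibonacci number, then $|\omega-a/b|<b^{-2}$ for some $a$ coprime to $b$. So the values of $U$ on a run $R$ of length $b$ are obtained from $b$ equally spaced points of $\mathbb R/\mathbb Z$ by moving each point by less than $1/b$. This gives the classical Denjoy–Koksma estimate: for every interval $T\subseteq[0,1]$,
$$\#\{x\in R:U_x\in T\}=b|T|+O(1).\tag{9}$$

Any $b\le p$ consecutive integers contain a run of length at least $b/2$. So (9) has the following consequence.

> $(*)$ For each $\varepsilon>0$ there is $b(\varepsilon)$ such that, if $p\ge b(\varepsilon)$, the values of $U$ on any $b(\varepsilon)$ consecutive integers meet every open interval of length $\varepsilon$ in $(0,1)$.

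Since $\rho(t)=1/3$, the set $\nu$ contains every $x\in[1,t]$ with $U_x<1/3$. Thus $|\nu|\gg t^2$ when $p$ and $m$ are large. Together with (6), this gives
$$t\asymp\sqrt m.$$

**Step 2: discrepancy.** Let $L\ge1$ and $v=\rho(x)-\rho(x+L)$. We claim that
$$\Big|\int_x^{x+L}g\Big|\ll\sqrt{Lv}+\log(2L)+\frac{L\log p}{p}.\tag{10}$$

For a finite set $R$ of consecutive integers, put
$$\Delta(R)=\sum_{y\in R}\big(\eta_{\nu^*}(y)-\rho(y)\big),$$
and let $v_R\le1$ be the variation of $\rho$ on $R$. The function $\rho$ is monotone and at most three parts are deleted. So the integral in (10) equals $\Delta([x,x+L]\cap\mathbb Z)+O(1)$.

If $R$ is a run of Fibonacci length $b$, then (7) and (9) give $|\Delta(R)|\ll1+bv_R$.

Now let $R$ be any run, of length $\ell$. Choose a Fibonacci number $b\asymp\min(\ell,\sqrt{\ell/v_R})$, where the minimum is $\ell$ if $v_R=0$. Split $R$ greedily into at most $\ell/b$ runs of length $b$ and $O(\log2\ell)$ shorter runs of Fibonacci length. Then
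$$|\Delta(R)|\ll\ell/b+\log(2\ell)+bv_R\ll\sqrt{\ell v_R}+\log(2\ell).$$

Finally, $[x,x+L]\cap\mathbb Z$ consists of at most $2L/p$ full periods and at most two further runs. Summing over these and applying Cauchy–Schwarz proves (10).

**Step 3: energy.** We use (5). The support of $g$ lies in an interval of length $6t$.

For $L\le1$ we have $Q(L)\ll tL^2$. For $1\le L\le6t$, estimate (10) and the identity $\int(\rho(x)-\rho(x+L))\,dx=L$ give
$$Q(L)\ll L^2+t\log^2(2L)+tL^2\Big(\frac{\log p}p\Big)^2.$$
For $L\ge6t$ we have $Q(L)=2\|\gamma\|_2^2=Q(6t)$.

Integrating, we get $\mathcal E(g)\ll t+t^2(\log p/p)^2$. Since $t\asymp\sqrt m$ and $p\le20\sqrt m$, it follows that
$$\mathcal E(g)+O(t)\ll\frac mp\le\frac{\Lambda}{\log p}.$$
So $\mathcal E(g)+O(t)\le0.8\Lambda$ once $p$ exceeds an absolute constant.

**Step 4: size.** It remains to choose the deleted parts so that $\delta\ge0$ and $2\delta\log(2m)\le\Lambda$. Let $\kappa\in(0,1)$ be a constant.

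Suppose first that $p\le\kappa t$. Delete the last element of $\nu$, so that $2\delta\log(2m)\ll t\log t$. Since $\log x/x$ is decreasing for $x\ge3$,
$$\Lambda\ge\frac{m\log(\kappa t)}{\kappa t}\gg\frac{t\log(\kappa t)}{\kappa}.$$
For a sufficiently small absolute $\kappa$, this gives $2\delta\log(2m)\le\Lambda$ for all large $m$. Fix such a $\kappa$.

Now suppose that $p>\kappa t$. We have $|\rho'|\ge1/(2\pi t)$ on $(-2t,2t)$. Hence
$$\rho(x)-\rho(x+p)\ge\kappa/(2\pi)\qquad\text{for }0\le x\le t.$$
By (7), an integer $x\in[1,t]$ is therefore a removable part whenever
$$\rho(x)-\kappa/(2\pi)<U_x<\rho(x).$$

Put $b=b(\kappa/7)$ and assume $p\ge b$. On $[0,t]$ we have $|\rho'|\le1/t$. So for large $m$, the windows $(\rho(x)-\kappa/(2\pi),\rho(x))$ belonging to any $b$ consecutive integers of $[1,t]$ share an interval of length $\kappa/7$. By $(*)$, any $b$ consecutive integers of $[1,t]$ contain a removable part.

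Let $z=|\nu|-m$, so that $0<z\le2t$. Take three adjacent blocks of $b$ consecutive integers, starting at $\lceil z/3\rceil$. They lie in $[1,t]$ when $m$ is large. Delete one removable part from each block. The deleted parts have sum between $z$ and $z+6b$, so $0\le\delta\le6b$. Since $\Lambda\ge\sqrt m/20$, we again have $2\delta\log(2m)\le\Lambda$ for large $m$.

This proves (8), and hence Proposition 2. $\blacksquare$

## 5. Alternating groups: proof of Theorem B(2)

Let $s_n^+=s(S_n)$. Let $s_n^-$ be the corresponding sum over the irreducible spin Brauer characters of a double cover of $S_n$. Both are non-decreasing in $n$, because every simple module of a subgroup is a composition factor of the restriction of some simple module.

For $n\ge8$, the group $H^2(A_n,k^\times)$ has order two. Since $p$ is odd, (2) shows that the corresponding values of $s(A_n,\alpha)$ are $s_n^+/2$ and $s_n^-/2$. So we must prove
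$$s_n^\pm>(n!)_{p'}$$
for all large $n$ and all odd primes $p\le n$.

**Case 1: $p\le12\sqrt n$.** Put $M=n\log p/(p-1)$, so that $M\ge\sqrt n/12$. Proposition 2 with $m=\lfloor n/2\rfloor$ gives
$$s_n^+\ge f(\lambda^*)^2\ge\frac{n!}{n}\,e^{-0.9M}.$$
Now apply it with $m=n$. Using (3) and $\binom{2n}n\ge4^n/(2n+1)$, we get
$$s_n^-\ge w(\lambda)\ge2^{-n}\sqrt{(2n)!}\;e^{-0.9M}\ge\frac{n!}n\,e^{-0.9M}.$$
Legendre's formula gives $(n!)_p\ge e^M/(pn)$. Therefore
$$\frac{s_n^\pm}{(n!)_{p'}}\ge\frac{e^{0.1M}}{pn^2}\ge\frac{e^{\sqrt n/120}}{n^3}>1$$
for all $n$ beyond an absolute bound.

**Case 2: $12\sqrt n<p\le n$.** Consider the probability measure $f(\mu)^2/n!$ on partitions of $n$, and the probability measure $w(\lambda)/n!$ on strict partitions of $n$.

Deleting a largest part $j$ divides $H$, respectively $\bar H$, by at least $j!$. Compare with the corresponding measure on partitions of $n-j$. In both cases, the probability that the largest part equals $j$ is at most
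$$\frac{(2n)^j}{j!^2}\le\Big(\frac{2e^2n}{j^2}\Big)^j\le2^{-j}\qquad\text{for }j\ge6\sqrt n.$$
So the largest part exceeds $p/2$ with probability less than $1/4$. By conjugation, the same holds for the length of the first column of $\mu$.

If the first row and first column of $\mu$ are shorter than $p/2$, then $p\nmid H(\mu)$. If $\lambda_1<p/2$, then $\lambda$ is a $p$-bar core. The characters of defect zero therefore already give $s_n^\pm>n!/2>(n!)_{p'}$. $\blacksquare$

## 6. Proofs of Corollary C and Theorem A

*Proof of Corollary C.* The group $A_n$ has cyclic Sylow $p$-subgroups when $n<2p$. So the first assertion follows from the classification, (K1)–(K4) and Theorem B.

Part (1) follows from Lemma 1 with $c=1$. For part (2), choose $c\ge1$ with $3^c\ge n_0!$. Each exceptional pair then satisfies $s(S,\alpha)\ge1\ge|S|/|S|_p^{\,c}$, so Lemma 1 applies to every group. $\blacksquare$

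*Proof of Theorem A.* For $p>n_0$ there are no exceptional pairs. Lemma 1 then gives $s(G,\alpha)\ge|G|_{p'}$ for all $G$ and $\alpha$. If $G$ has a normal Sylow $p$-subgroup $P$, then $s(G)=s(G/P)=|G|_{p'}$.

For the converse, we first show that, for large $p$,
$$s(S)>|S|_{p'}\tag{11}$$
for every non-abelian simple group $S$ of order divisible by $p$. By enlarging $p_0$ we may ignore any finite set of groups. By Theorem B, we may then assume that $S$ is of Lie type in characteristic different from $p$.

Suppose that the Sylow $p$-subgroups of $S$ are cyclic. Every block $B$ then satisfies $\tau(B)\le|S|_p$, by [KW, Prop. 4.7]. Moreover $S$ has a block of defect zero [Mi], for which $\tau(B)=1$. Summing over the blocks gives (11).

Suppose that they are not cyclic. Apart from finitely many groups, the proof of [Ma, Thm. 4.3] shows that the squared degrees of the characters of defect zero already sum to at least $|S|_{p'}$. Adding the trivial Brauer character gives (11).

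Now suppose that $s(G)=|G|_{p'}$, and let $P$ be a Sylow $p$-subgroup. We show that $P\trianglelefteq G$ by induction on $|G|$. By (11), we may assume that $G$ has a proper minimal normal subgroup $N$. Formula (2) gives
$$s(G)\ge|G:N|_{p'}\sum_U|G:G_U|_p(\dim U)^2\ge|G:N|_{p'}\,s(N)\ge|G|_{p'} .$$
Equality holds throughout. Hence $s(N)=|N|_{p'}$ and $p\nmid|G:G_U|$ for all $U$. The term with $U$ trivial gives $s(G/N)=|G/N|_{p'}$.

By induction, $NP\trianglelefteq G$, and $N$ is a $p$-group or a $p'$-group. In the first case we are done. In the second case, $NP\le G_U$ for all $U$, so $P$ fixes every irreducible character of $N$.

By Brauer's permutation lemma, each $x\in P$ fixes every conjugacy class of $N$. These classes have $p'$-size, so $C_N(x)$ meets each of them, which forces $C_N(x)=N$. Thus $NP=N\times P$, and $P\trianglelefteq G$. $\blacksquare$

## 7. The local conjecture: proof of Theorem D

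Wreath products show that the factor $l(B)$ in the Holm–Willems conjecture gives no extra room.

**Proposition 4.** *Suppose that a $p$-block $b$ of a finite group $H$, with defect group $Q$, satisfies $\tau(b)>|Q|$. Then for every $C>0$ there is a $p$-block $B$ of some finite group, with defect group $D$, such that $\tau(B)>l(B)^C|D|$.*

*Proof.* Fix $a$ with $(\tau(b)/|Q|)^a\ge2p$. Let $G=H^a\wr S_n$, with base group $N=H^{an}$. The identity element $e$ of the block $b^{\otimes an}$ of $kN$ is central in $kG$.

The algebra $A=kGe$ is free of rank $n!$ over $kNe$, and $J(kNe)A$ is a nilpotent ideal of $A$. Hence
$$\tau(A)\ge\tau(kNe)=\tau(b)^{an}.$$
Some block $B$ of $A$ therefore satisfies $\tau(B)\ge\tau(b)^{an}$.

A defect group $D$ of $B$ meets $N$ in a defect group of $b^{\otimes an}$, by [Na, Thm. 9.26]. So $|D|\le|Q|^{an}(n!)_p\le|Q|^{an}p^n$, and
$$\tau(B)/|D|\ge2^n.$$

On the other hand, $l(B)$ is at most the number of conjugacy classes of $G$. This is the number of $r$-tuples of partitions of total size $n$, where $r$ is the class number of $H^a$. It is $\exp(O_r(\sqrt n))$, and $r$ does not depend on $n$. So any sufficiently large $n$ will do. $\blacksquare$

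Thus, for each prime $p$, the Holm–Willems inequality holds for all $p$-blocks only if the stronger inequality $\tau(B)\le|D|$ does. The known character tables [JLPW] show that the stronger inequality fails for $p=2$ and $p=3$.

- The principal $2$-block of $A_5$ has ordinary degrees $1,3,3,5$ and Brauer degrees $1,2,2$. So $\tau=44/9>4=|Q|$.
- The faithful $3$-block of positive defect of $2.A_7$ has ordinary degrees $4,4,14,14,20,20$ and Brauer degrees $4,4,6,6$. So $\tau=1224/104>9=|Q|$.

Proposition 4 now gives Theorem D. $\blacksquare$
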